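\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand{\R}{\mathbb R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cL}{\mathcal L}
\newcommand{\cU}{\mathcal U}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}

\title{The kinetic Harnack inequality from one test function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
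  We give a short proof of the weak Harnack and Harnack inequalities
  for kinetic Fokker--Planck equations in divergence form with bounded
  measurable coefficients. Apart from the local bound for
  sub-solutions, the proof has a single step: a small power of the
  super-solution is tested against the square of a truncated
  Kolmogorov potential. It uses no trajectories, Poincar\'e
  inequality, logarithmic estimate, covering argument or
  Bombieri--Giusti lemma. We also recover H\"older continuity and,
  with better constants, the intermediate value lemma of Guerand and
  Mouhot. The only result of kinetic theory that we assume is
  Kolmogorov's formula for the fundamental solution.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The equation}

Write $z=(t,x,v)\in\R\times\R^d\times\R^d$ and
$\cT:=\partial_t+v\cdot\nabla_x$. We study the kinetic Fokker--Planck
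equation
\begin{equation}
  \label{e:main}
  \cL f:=\cT f-\nabla_v\cdot(A\nabla_v f)-B\cdot\nabla_v f=S.
\end{equation}
The coefficients are measurable functions of $z$. For two fixed
numbers $0<\lambda<\Lambda$, they satisfy
\begin{equation}
  \label{e:coef}
  A=A^{\mathsf T},\qquad \lambda I\le A\le\Lambda I,\qquad
  |B|\le\Lambda,\qquad S\in L^\infty.
\end{equation}
Our aim is a simpler proof of the three theorems that Guerand and
Mouhot~\cite{GM} established for this class.

The Galilean group law and the kinetic dilations are
\[
  z_0\circ z:=(t_0+t,\,x_0+x+tv_0,\,v_0+v),\qquad
  rz:=(r^2t,r^3x,rv).
\]
If $f$ solves~\eqref{e:main} and $0<r\le1$, then
$z\mapsto f(z_0\circ rz)$ solves an equation of the same class, with
the source multiplied by $r^2$. We keep the letter $\cL$ for the new
operator. We use the cylinders
\[
  Q_r:=(-r^2,0]\times B_{r^3}\times B_r,\qquad
  Q_r(z_0):=z_0\circ Q_r,\qquad
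  Q_r^-:=(-3r^2,-2r^2]\times B_{r^3}\times B_r .
\]
As in~\cite{GM}, the dimension is fixed throughout. A constant is
\emph{universal} if it depends only on $d,\lambda,\Lambda$, and
$X\lesssim Y$ means $X\le CY$ with $C$ universal. Every constant below
can be computed from the proofs. Suprema and infima are essential
ones.

\begin{definition}[Sub-solutions, super-solutions, solutions]
  \label{d:weak}
  Let $\cU$ be a cylinder, or a product of a bounded interval and two
  balls, and let $f,\nabla_vf\in L^2(\cU)$. We call $f$ a
  \emph{sub-solution}, and write $\cL f\le S$, if
  \begin{equation}
    \label{e:weak}
    \int_\cU\big[-f\,\cT\psi+A\nabla_vf\cdot\nabla_v\psi
    -\psi\,B\cdot\nabla_vf\big]\le\int_\cU S\psi
  \end{equation}
  for all smooth $\psi\ge0$ compactly supported in the interior of
  $\cU$. The opposite inequality, written $\cL f\ge S$, defines
  \emph{super-solutions}, and equality defines \emph{solutions}.
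\end{definition}

\begin{remark}
  The sub- and super-solutions of~\cite[Definition~1]{GM} are
  included: take $\beta(s)=s$ there. We also use the notation
  $\cL f\le S$ when $S$ is merely in $L^1(\cU)$. Inequality
  \eqref{e:weak} then holds for every Lipschitz $\psi\ge0$ vanishing
  on $\partial\cU$, as one sees by mollifying $(\psi-\eps)_+$.
\end{remark}

\subsection{Main results}

Assumption~\eqref{e:coef} is in force in all statements.

\begin{theorem}[Intermediate value lemma]
  \label{t:ivl}
  There is a universal $c\in(0,1)$ with the following property. Let
  $\delta_1,\delta_2\in(0,1)$, and let $r,\theta$ satisfy
  \[
    0<r\le\tfrac1{20},\qquad r^2\|S\|_{L^\infty(Q_1)}\le c\,\delta_1,
    \qquad 0<\theta\le c\,(\delta_1\delta_2)^2 .
  \]
  If $f$ is a sub-solution in $Q_1$ with $f\le1$ in $Q_{1/2}$ and
  \[
    |\{f\le0\}\cap Q_r^-|\ge\delta_1|Q_r^-|,\qquad
    |\{f\ge1-\theta\}\cap Q_r|\ge\delta_2|Q_r|,
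  \]
  then $|\{0<f<1-\theta\}\cap Q_{1/2}|\ge\nu\,|Q_{1/2}|$ with
  $\nu:=c\,(\delta_1\delta_2)^2\,r^{4d+2}$.
\end{theorem}

\begin{remark}
  To obtain the statement in~\cite{GM}, take $r=\frac1{20}$ if $S=0$
  and $r=\frac1{20}(c\delta_1)^{1/2}(1+\|S\|_\infty)^{-1/2}$
  otherwise. The value
  $\theta=c(\delta_1\delta_2)^{10d+15}(1+\|S\|_\infty)^{-4d-3}$ is
  admissible, and
  $\nu\gtrsim\delta_1^{2d+3}\delta_2^2(1+\|S\|_\infty)^{-2d-1}$,
  where~\cite{GM} has $(\delta_1\delta_2)^{10d+16}$ in place of
  $\delta_1^{2d+3}\delta_2^2$. The first kinetic lemma of this type
  was proved by compactness in~\cite{GIMV}.
\end{remark}

\begin{theorem}[Harnack inequalities]
  \label{t:harnack}
  Set $r_0:=\frac1{20}$,
  $\tilde Q_r^-:=Q_r((-\frac{19}8r_0^2,0,0))$ and
  \begin{equation}
    \label{e:zeta}
    \zeta:=\frac{\lambda}{\lambda+K},\qquad
    K:=2d\Big(\Lambda+\frac1{4d}\Big)^2+\frac{\Lambda^2}4 .
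  \end{equation}
  Every super-solution $f\ge0$ in $Q_1$ satisfies
  \begin{equation}
    \label{e:wH}
    \Big(\int_{Q_{r_0}^-}f^\zeta\Big)^{1/\zeta}
    \lesssim\inf_{Q_{r_0/2}}f+\|S\|_{L^\infty(Q_1)},
  \end{equation}
  and every solution $f\ge0$ in $Q_1$ satisfies
  \begin{equation}
    \label{e:H}
    \sup_{\tilde Q^-_{r_0/4}}f
    \lesssim\inf_{Q_{r_0/4}}f+\|S\|_{L^\infty(Q_1)}.
  \end{equation}
\end{theorem}

\begin{remarks}
  \begin{enumerate}
  \item Inequality~\eqref{e:H} is due to Golse, Imbert, Mouhot and
    Vasseur~\cite{GIMV}. The weak Harnack inequality and constructive
    proofs are due to Guerand--Imbert~\cite{GI} and
    Guerand--Mouhot~\cite{GM}. In~\cite{GM} the integral is taken over
    $\tilde Q^-_{r_0/2}$, which is contained in $Q_{r_0}^-$.
  \item The constructive proofs known to us start from the local bound
    for sub-solutions and then take one of four routes. In~\cite{GM},
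    trajectories give a Poincar\'e inequality, which gives the
    intermediate value lemma and then a measure-to-pointwise estimate,
    and a covering argument over all scales concludes. The
    trajectories were later improved in~\cite{NZ,ADGLMR}; see also the
    notes~\cite{BM}. In~\cite{GI}, a logarithmic transform and a
    Poincar\'e inequality are followed by the ink-spots lemma.
    In~\cite{DMNZ}, critical trajectories give a weak $L^1$ bound on
    $\log f$, which the Bombieri--Giusti lemma combines with further
    Moser iterations. In~\cite{DN}, the same trajectories give Nash's
    lower bound on the fundamental solution of the rough equation.
    Here these steps are replaced by Lemma~\ref{l:test} and
    Proposition~\ref{p:power}.
  \item The longer route of~\cite{DMNZ} also gives the optimal range
    of $\zeta$ and the optimal dependence of the Harnack constant on
    $\lambda,\Lambda$. These refinements are not part of~\cite{GM} and
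    we do not pursue them.
  \end{enumerate}
\end{remarks}

\begin{theorem}[H\"older continuity]
  \label{t:holder}
  There is a universal $\alpha\in(0,1)$ such that every solution in
  $Q_2$ has a representative $f$ with
  \[
    |f(z_1)-f(z_2)|\lesssim|z_1-z_2|^\alpha
    \big(\|f\|_{L^2(Q_2)}+\|S\|_{L^\infty(Q_2)}\big)
    \qquad\text{for all }z_1,z_2\in Q_1.
  \]
\end{theorem}

\begin{remark}
  This result goes back to Wang and Zhang~\cite{WZ}. We deduce it
  from~\eqref{e:wH} in the classical way.
\end{remark}

\subsection{Outline of the method}

For a super-solution $f\ge0$ with $S=0$, and after rescaling $r_0$ to
$1$, the proof of~\eqref{e:wH} is
\[
  \inf_{Q_{1/2}}f<1
  \quad\xrightarrow{\ (1)\ }\quad
  |\{f<2\}\cap Q_1|\gtrsim1
  \quad\xrightarrow{\ (2)\ }\quad
  \int_{Q_1^-}f^\zeta\lesssim1 .
\]
Step~(1) is the local bound of Pascucci and Polidoro~\cite{PP}. It is
not new, and Section~\ref{s:int} proves it by their method, in dual
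form.

Step~(2) is carried out in Section~\ref{s:key}. Here is the idea,
formally and for $B=0$. Let $F:=\{f<2\}\cap Q_1$, and let $\phi$ solve
the backward equation $-\cT\phi-a\Delta_v\phi=\one_F$ with a constant
$a>0$. Then $g:=f^\zeta$ satisfies
\[
  \frac{\mathrm d}{\mathrm dt}\int g\phi^2+2\int g\phi\,\one_F
  \ge\int\Big[\lambda\frac{1-\zeta}{\zeta}\,
  \phi^2\frac{|\nabla_vg|^2}{g}+2a\,g|\nabla_v\phi|^2
  -2\phi\,(A-aI)\nabla_vg\cdot\nabla_v\phi\Big],
\]
with integrals in $(x,v)$. The first positive term comes from the
concavity of $f\mapsto f^\zeta$, and the second from the convexity of
$\phi\mapsto\phi^2$. For small $\zeta$ they absorb the last term,
although $A-aI$ is not small. Hence $f^\zeta$ is controlled in the
past by its values on $F$. To localise the computation, we subtract an
exponential barrier from $\phi$ and take the positive part.

The closest earlier work is that of Dietert and Hirsch~\cite{DH}. The
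idea of replacing the Poincar\'e inequality by a smooth dual problem,
whose source is the indicator of a level set, is theirs. They apply it
to a logarithmic transform and obtain a measure-to-pointwise estimate.
The positive gradient term produced by a concave function of a
super-solution is Moser's~\cite{Moser}. Absorbing a cross term by the
Hessian of a function of two solutions is familiar from relative
entropy and Bellman function arguments; see~\cite{LMMNSZ} for a recent
use in non-divergence kinetic equations. What we believe to be new is
the pairing of $f^\zeta$ with the \emph{square} of the dual solution,
which yields the $L^\zeta$ bound directly and at a single scale.

Theorem~\ref{t:ivl} is not used in the proofs of the other two
theorems. It follows from a variant of the same computation
(Subsection~\ref{ss:ivl}).

\section{Integral estimates for sub-solutions}
\label{s:int}

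\subsection{The chain rule and the energy estimate}

\begin{lemma}[Chain rule]
  \label{l:chain}
  Let $\beta\in C^2(\R)$ be non-decreasing, with $\beta'$ and
  $\beta''$ bounded. If $\cL f\le S$, then
  \begin{equation}
    \label{e:chain}
    \cL\beta(f)\le\beta'(f)S-\beta''(f)\,A\nabla_vf\cdot\nabla_vf .
  \end{equation}
  If $\cL f\ge S$, the opposite inequality holds. Moreover,
  $\cL f\le0$ implies $\cL\beta(f)\le0$ for every convex,
  non-decreasing and Lipschitz $\beta$.
\end{lemma}

\begin{proof}
  Let $\rho_\eps$ be a compactly supported mollifier on $\R^{1+2d}$,
  and put $h_\eps(z):=\int\rho_\eps(z')h(z'\circ z)\dd z'$. For
  $h\in L^2_{\rm loc}$, the function $h_\eps$ is smooth and tends to
  $h$ in $L^2_{\rm loc}$. The maps $z\mapsto z'\circ z$ commute with
  $\cT$ and $\nabla_v$. So, on any interior compact set and for small
  $\eps$, we have $\nabla_vf_\eps=(\nabla_vf)_\eps$ and
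  \[
    \cT f_\eps\le\nabla_v\cdot(A\nabla_vf)_\eps
    +(B\cdot\nabla_vf+S)_\eps
  \]
  pointwise. Multiply by $\beta'(f_\eps)\psi\ge0$, integrate by parts,
  and let $\eps\to0$ along a sequence for which $f_\eps\to f$ almost
  everywhere. This gives~\eqref{e:chain}, and super-solutions are
  treated in the same way. For the last claim, apply~\eqref{e:chain}
  to mollifications $\beta_j$ of $\beta$. Then $\cL\beta_j(f)\le0$,
  while $\beta_j(f)\to\beta(f)$ uniformly and the $v$-gradients
  converge weakly in $L^2$.
\end{proof}

For $\frac12\le r<R\le10$, a \emph{cut-off between $Q_r$ and $Q_R$} is
a smooth function $\chi:\{t\le0\}\to[0,1]$, equal to $1$ on $Q_r$ and
to $0$ outside $Q_R$, with
$|\cT\chi|+|\nabla_v\chi|\lesssim(R-r)^{-1}$.

\begin{lemma}[Energy estimate]
  \label{l:energy}
  Let $\frac12\le r<R\le10$ and $\cL f\le S$ in $Q_R$. Then $u:=f_+$
  satisfies
  \[
    \int_{Q_r}|\nabla_vu|^2\lesssim
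    (R-r)^{-2}\int_{Q_R}u^2+\int_{Q_R}u|S| .
  \]
\end{lemma}

\begin{proof}
  In~\eqref{e:chain} take functions $\beta_j$ that vanish on
  $(-\infty,0]$, with $\beta_j''$ compactly supported and
  $0\le\beta_j''\uparrow\one_{(0,\infty)}$. Dominated convergence
  gives
  \[
    \tfrac12\cT(u^2)+A\nabla_vu\cdot\nabla_vu
    \le\nabla_v\cdot(uA\nabla_vu)+uB\cdot\nabla_vu+uS .
  \]
  Test against $\chi^2\min(1,-t/\eps)$, where $\chi$ is a cut-off
  between $Q_r$ and $Q_R$. The time derivative of the second factor
  adds a non-negative term on the left, which we drop. Letting
  $\eps\to0$, we get
  \[
    \lambda\int\chi^2|\nabla_vu|^2\le\int_{Q_R}\Big[u^2|\cT\chi|
    +\Lambda\chi|\nabla_vu|\,u\,(2|\nabla_v\chi|+1)+u|S|\Big],
  \]
  and Young's inequality absorbs the gradient on the right.
\end{proof}

\subsection{Kolmogorov potentials}

From now on $a:=\frac1{4d}$. Given $z$ and $z'$ with $s:=t'-t>0$, set
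\begin{equation}
  \label{e:G}
  G(z,z'):=\kappa\,s^{-2d}e^{-E/a},\qquad
  E:=\frac{|v'-v|^2}{4s}
  +\frac3{s^3}\Big|x'-x-\frac s2(v+v')\Big|^2,\qquad
  \kappa:=\Big(\frac{\sqrt3}{2\pi a}\Big)^d,
\end{equation}
and set $G:=0$ when $s\le0$. This is Kolmogorov's fundamental
solution~\cite{Kol} for the diffusion matrix $aI$. In other words, for
$\eta\in C_c^\infty(\R^{1+2d})$ the \emph{potential}
$q(z):=\int G(z,z')\eta(z')\dd z'$ is smooth and
\begin{equation}
  \label{e:q}
  -\cT q-a\Delta_vq=\eta .
\end{equation}
We shall always take $\eta\ge0$ with support in the interior of $Q_1$.
Then $q\ge0$, and $q$ vanishes near $\{t=0\}$.

\begin{lemma}[Bounds on the potential]
  \label{l:pot}
  Let $p:=2+\frac1{2d}$, with conjugate exponent $p'$. On the strip
  $\Sigma:=(-3,0)\times\R^{2d}$,
  \[
    \big\|q+|\nabla_vq|\big\|_{L^\infty(\Sigma)}
    \lesssim\|\eta\|_{L^\infty},\qquad
    \big\|q+|\nabla_vq|\big\|_{L^2(\Sigma)}\lesssim\|\eta\|_{L^{p'}} .
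  \]
\end{lemma}

\begin{proof}
  Since $|\nabla_vE|^2\lesssim E/s$, the kernel $H:=G+|\nabla_vG|$
  satisfies $H\lesssim s^{-2d-1/2}e^{-E/(2a)}$ for $0<s<3$. The
  integral of $H^k$ over $\Sigma$, in either $z$ or $z'$, is therefore
  at most a constant times $\int_0^3s^{2d-k(2d+1/2)}\dd s$. This is
  finite for $1\le k<1+\frac1{4d+1}$. Young's inequality for integral
  operators gives the first bound with $k=1$. It gives the second with
  $k=1+\frac1{8d+1}$, for which $\frac1k+\frac1{p'}=1+\frac12$.
\end{proof}

\subsection{The local bound}

\begin{proposition}[Local bound for sub-solutions]
  \label{p:sup}
  Let $0<\gamma\le2$. If $u\ge0$ and $\cL u\le0$ in $Q_1$, then
  \[
    \sup_{Q_{1/2}}u\le C(d,\lambda,\Lambda,\gamma)\,
    \|u\|_{L^\gamma(Q_1)} .
  \]
\end{proposition}

\begin{proof}
  Let $\frac12\le r<R\le1$, and let $\chi$ be a cut-off between $Q_r$
  and $Q_{(r+R)/2}$. Let $q$ be the potential of some $\eta\ge0$
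  supported in the interior of $Q_r$. Testing against $\chi q$ and
  using~\eqref{e:q}, we find
  \[
    \int u\eta\le\int\Big[uq\,\cT\chi
    +a\nabla_v(\chi u)\cdot\nabla_vq
    -A\nabla_vu\cdot\nabla_v(\chi q)+\chi q\,B\cdot\nabla_vu\Big].
  \]
  By Lemmas~\ref{l:energy} and~\ref{l:pot}, the right side is
  $\lesssim(R-r)^{-2}\|u\|_{L^2(Q_R)}\|\eta\|_{L^{p'}}$. By duality,
  \begin{equation}
    \label{e:gain}
    \|u\|_{L^p(Q_r)}\lesssim(R-r)^{-2}\|u\|_{L^2(Q_R)} .
  \end{equation}
  For $m\ge1$, the function $s\mapsto s_+^m$ is an increasing limit of
  non-negative, convex, non-decreasing Lipschitz functions. By
  Lemma~\ref{l:chain} and monotone convergence, \eqref{e:gain} holds
  for $u^m$ with the same constant. With $m_n:=(p/2)^n$ and
  $R_n:=r+2^{-n}(R-r)$, this reads
  \[
    \|u\|_{L^{2m_{n+1}}(Q_{R_{n+1}})}\le
    \big(C4^n(R-r)^{-2}\big)^{1/m_n}\|u\|_{L^{2m_n}(Q_{R_n})} .
  \]
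  Since $\sum_{n\ge0}1/m_n=4d+1$ and $\sum_{n\ge0}n/m_n<\infty$, we
  obtain
  \[
    M(r):=\sup_{Q_r}u\lesssim(R-r)^{-8d-2}\|u\|_{L^2(Q_R)} .
  \]
  This settles the case $\gamma=2$. If $\gamma<2$, normalise
  $\|u\|_{L^\gamma(Q_1)}=1$, so that
  $\|u\|_{L^2(Q_R)}\le M(R)^{1-\gamma/2}$. For
  $\rho_n:=\frac34-2^{-n-2}$ we get
  $M(\rho_n)\le C^{n+1}M(\rho_{n+1})^{1-\gamma/2}$. As
  $M(\frac34)<\infty$, iteration gives
  $M(\frac12)\le\prod_{n\ge0}C^{(n+1)(1-\gamma/2)^n}=C^{4/\gamma^2}$.
\end{proof}

\section{Small powers and intermediate values}
\label{s:key}

In this section we work in the domain
\[
  D:=(-3,0)\times B_{50}\times B_{19/2}\subset Q_{19/2}.
\]
The numerical values here and in the next proof serve only to fit the
cylinders of~\cite{GM}.

\subsection{The test function}

\begin{lemma}[Localised potential]
  \label{l:test}
  Let $\eta\ge0$ be smooth and compactly supported in the interior of
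  $Q_1$, with $\int\eta=1$. There is a smooth function $w$ on
  $\overline D$ such that
  \begin{enumerate}
  \item[(i)] $-\cT w-a\Delta_vw\le\eta$ and
    $|w|+|\nabla_vw|\lesssim\|\eta\|_{L^\infty}$ in $D$;
  \item[(ii)] $w\le0$ where $t=0$, where $|v|=\frac{19}2$, and where
    $|x|=50$;
  \item[(iii)] $w\gtrsim1$ in $Q_1^-$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Take $w:=q-b$, where $q$ is the potential of $\eta$ and
  \[
    b:=\kappa e^{-W/a},\qquad W:=72+17t-4\sqrt{1+|v|^2}.
  \]
  Since $\Delta_v\sqrt{1+|v|^2}\le d$ and $4ad=1$, we have
  \[
    -\cT b-a\Delta_vb
    =\frac ba\big(\partial_tW+a\Delta_vW-|\nabla_vW|^2\big)
    \ge\frac ba\,(17-1-16)=0 .
  \]
  So (i) follows from~\eqref{e:q}, Lemma~\ref{l:pot} and
  $\|\eta\|_{L^\infty}\ge|Q_1|^{-1}$.

  Because $\int\eta=1$, the value $w(z)$ is an average of
  $G(z,z')-b(z)$ over $z'\in Q_1$. This difference is negative when
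  $s\le0$, and in particular when $t=0$. Otherwise $0<s\le-t\le3$ and
  \[
    G(z,z')=\kappa e^{-\cE/a},\qquad
    \cE:=E+\tfrac12\log s\ge E-\tfrac1s .
  \]
  It remains to compare $\cE$ with $W$. Note that $W\le72$ on
  $\overline D$.

  If $|v|=\frac{19}2$, then $E\ge(\frac{17}2)^2/(4s)\ge18/s$. Hence
  $\cE\ge17/s\ge34-17s\ge34+17t\ge W$.

  If $|x|=50$, then $|x'-x-\frac s2(v+v')|\ge33$, so
  $E\ge3\cdot33^2/(9s)=363/s$. Hence $\cE\ge362/3\ge W$. This
  proves~(ii).

  If $z\in Q_1^-$, put $\tau:=-1-t\in[1,2]$, so that $\tau\le s\le3$.
  Then
  \[
    E\le\frac1s+\frac{3(2+s)^2}{s^3}\le\frac{28}{\tau}\le42-14\tau,
    \qquad\tfrac12\log s\le\tfrac23,\qquad W\ge49-17\tau .
  \]
  Hence $W-\cE\ge7-3\tau-\frac23\ge\frac13$, and
  $w(z)\ge\kappa e^{-72/a}(e^{1/(3a)}-1)$. This proves~(iii).
\end{proof}

\subsection{Small powers of super-solutions}

The next estimate is the main step of the paper.

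\begin{proposition}[Control of the past by a set in the future]
  \label{p:power}
  Let $f\ge0$ and $\cL f\ge0$ in $D$, and let $\zeta$ be given
  by~\eqref{e:zeta}. For every $F\subset Q_1$ of positive measure,
  \[
    \int_{Q_1^-}f^\zeta\lesssim\frac1{|F|^2}\int_Ff^\zeta .
  \]
\end{proposition}

\begin{proof}
  Let $\eps>0$ and $g:=(f+\eps)^\zeta$. Apply Lemma~\ref{l:chain} with
  a function $\beta$ equal to $(s+\eps)^\zeta$ for $s\ge0$. Since
  $\lambda(1-\zeta)/\zeta=K$, it gives
  \begin{equation}
    \label{e:g}
    \cL g\ge K\,\frac{|\nabla_vg|^2}{g}.
  \end{equation}
  Take $\eta$ and $w$ as in Lemma~\ref{l:test}, and set $\phi:=w_+$
  and $\omega(t):=e^{t+3}-1$. By~(ii), the function $\omega\phi^2$
  vanishes on $\partial D$. By~(i),
  \[
    -\cT(\omega\phi^2)\le-\omega'\phi^2
    +2\omega\phi\,(\eta+a\Delta_vw).
  \]
  Test~\eqref{e:g} against $\omega\phi^2$, and integrate by parts in
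  $v$ in the form
  \[
    \int_D\omega g\phi\,\Delta_vw
    =-\int_D\omega\big(g|\nabla_v\phi|^2
    +\phi\nabla_vg\cdot\nabla_v\phi\big).
  \]
  The result is
  \begin{equation}
    \label{e:key}
    \int_D\omega'g\phi^2+\int_D\omega\,\cR\le2\int_D\omega\,g\phi\,\eta,
  \end{equation}
  where
  \[
    \cR:=K\phi^2\frac{|\nabla_vg|^2}g+2a\,g|\nabla_v\phi|^2
    -2\phi\,(A-aI)\nabla_vg\cdot\nabla_v\phi+\phi^2B\cdot\nabla_vg .
  \]
  The last two terms of $\cR$ are bounded in absolute value by
  \begin{align*}
    2(\Lambda+a)\,\phi|\nabla_vg||\nabla_v\phi|
    &\le2a\,g|\nabla_v\phi|^2
      +\frac{(\Lambda+a)^2}{2a}\,\phi^2\frac{|\nabla_vg|^2}g,\\
    \Lambda\,\phi^2|\nabla_vg|
    &\le g\phi^2+\frac{\Lambda^2}4\,\phi^2\frac{|\nabla_vg|^2}g .
  \end{align*}
  We chose $K=\frac{(\Lambda+a)^2}{2a}+\frac{\Lambda^2}4$, so
  $\cR\ge-g\phi^2$. Since $\omega'-\omega=1$, inequality~\eqref{e:key}
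  together with (iii) and~(i) gives
  \[
    \int_{Q_1^-}g\lesssim\int_Dg\phi^2\le2e^3\int_Dg\phi\,\eta
    \lesssim\|\eta\|_{L^\infty}\int_Dg\,\eta .
  \]
  Now let $\eta\to\one_F/|F|$ almost everywhere, keeping
  $\eta\le2/|F|$, and then let $\eps\to0$.
\end{proof}

\subsection{Proof of the intermediate value lemma}
\label{ss:ivl}

We first repeat the computation with a function of $w$ that grows
linearly. Fix a smooth convex function $\Phi$ with $\Phi=0$ on
$(-\infty,0]$ and $0<\Phi'\le1$ on $(0,\infty)$. Let $g\ge0$ satisfy
$\cL g\ge0$ in $D$. Testing against $(t+3)\Phi(w)$ gives
\[
  \int_Dg\,\Phi(w)\le\int_D(t+3)\Big[g\Phi'(w)\eta
  -a\,g\Phi''(w)|\nabla_vw|^2
  +\Phi'(w)(A-aI)\nabla_vg\cdot\nabla_vw
  -\Phi(w)B\cdot\nabla_vg\Big].
\]
Drop the term containing $\Phi''$, use (i) and~(iii), and let
$\eta\to\one_F/|F|$ as before. For every $F\subset Q_1$ of positive
measure we obtain
\begin{equation}
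  \label{e:linear}
  \int_{Q_1^-}g\lesssim
  \frac1{|F|}\Big(\int_Fg+\int_D|\nabla_vg|\Big).
\end{equation}

Now let $f$ be as in Theorem~\ref{t:ivl}. Put $h(z):=1-f(rz)$ and
$\sigma:=r^2\|S\|_{L^\infty(Q_1)}\le c\delta_1$. Since
$10r\le\frac12$, we have $h\ge0$ and $\cL h\ge-\sigma$ in $Q_{10}$.
Define
\[
  g:=\min\big(h+\sigma(t+3),1\big),\qquad
  F:=\{h\le\theta\}\cap Q_1,\qquad
  J:=\{\theta<h<1\}\cap D .
\]
In $D$ we have $g\ge0$, and $\cL g\ge0$ by Lemma~\ref{l:chain} applied
to $1-g=(1-h-\sigma(t+3))_+$. The two hypotheses on $f$ imply
$\int_{Q_1^-}g\ge\delta_1|Q_1^-|$ and $|F|\ge\delta_2|Q_1|$. Moreover,
$g\le\theta+3\sigma$ on $F$, and
$|\nabla_vg|\le|\nabla_vh|\one_{\{h<1\}}$ in $D$.

For $0<k\le2$, Lemma~\ref{l:energy} applied to $k-h$ between
$Q_{19/2}$ and $Q_{10}$ gives
\[
  \int_{D\cap\{h<k\}}|\nabla_vh|^2\lesssim k^2+k\sigma\lesssim k .
\]
We use this with $k=2\theta$ on $\{h\le\theta\}$ and with $k=1$ on
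$J$. By the Cauchy--Schwarz inequality,
$\int_D|\nabla_vg|\lesssim\theta^{1/2}+|J|^{1/2}$.
Thus~\eqref{e:linear} yields
\[
  \delta_1\lesssim\theta+\sigma
  +\frac{\theta^{1/2}+|J|^{1/2}}{\delta_2}
  \le3\sqrt c\,\delta_1+\frac{|J|^{1/2}}{\delta_2},
\]
with an implicit constant independent of $c$. For small $c$ we
conclude that $|J|\gtrsim(\delta_1\delta_2)^2$. The dilated set $rJ$
has measure $r^{4d+2}|J|$ and lies in $\{0<f<1-\theta\}\cap Q_{1/2}$.
After decreasing $c$ if necessary, this proves Theorem~\ref{t:ivl}.
\qed

\section{Proofs of the Harnack and H\"older estimates}

\subsection{The two Harnack inequalities}

Let $f\ge0$ be a super-solution in $Q_1$, and put
$\sigma:=\|S\|_{L^\infty(Q_1)}$. The function
\[
  h(z):=f(r_0z)+\sigma(1+r_0^2t)
\]
satisfies $\cL h\ge0$ and $f(r_0z)\le h(z)\le f(r_0z)+\sigma$ in
$Q_{20}\supset D$. Take any $k>\inf_{Q_{1/2}}h$ and set
$F:=\{h<2k\}\cap Q_1$. Proposition~\ref{p:sup} with $\gamma=2$,
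applied to the sub-solution $(2k-h)_+$, gives
\[
  k\le\sup_{Q_{1/2}}\,(2k-h)_+\lesssim k\,|F|^{1/2}.
\]
So $|F|\gtrsim1$, and Proposition~\ref{p:power} gives
$\int_{Q_1^-}h^\zeta\lesssim k^\zeta$. Letting $k$ decrease to
$\inf_{Q_{1/2}}h$ and scaling back, we obtain~\eqref{e:wH}.

If $f$ is a solution, then $u:=(f-\sigma(1+t))_+$ satisfies
$\cL u\le0$ and $u\le f\le u+\sigma$ in $Q_1$. Apply
Proposition~\ref{p:sup} with $\gamma=\zeta$ to $u$, translated and
rescaled from the cylinder $\tilde Q^-_{r_0/2}\subset Q^-_{r_0}$. This
gives
\[
  \sup_{\tilde Q^-_{r_0/4}}f\lesssim
  \Big(\int_{Q^-_{r_0}}f^\zeta\Big)^{1/\zeta}+\sigma ,
\]
and~\eqref{e:H} follows from~\eqref{e:wH}. Theorem~\ref{t:harnack} is
proved. \qed

\subsection{The H\"older estimate}

Let $f$ be a solution in $Q_2$. Put $\sigma:=\|S\|_{L^\infty(Q_2)}$
and $N:=\|f\|_{L^2(Q_2)}+\sigma$. Fix $z_0\in Q_1$, so that
$Q_1(z_0)\subset Q_2$. Proposition~\ref{p:sup}, applied to
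$(\pm f-\sigma(1+t-t_0))_+$, shows that $|f|\lesssim N$ in
$Q_{1/2}(z_0)$.

For $\rho\le\frac12$, let $O(\rho)$ be the oscillation of $f$ on
$Q_\rho(z_0)$. The non-negative functions $f-\inf_{Q_\rho(z_0)}f$ and
$\sup_{Q_\rho(z_0)}f-f$ add up to $O(\rho)$. So one of them is at
least $O(\rho)/2$ on at least half of $z_0\circ Q^-_{r_0\rho}$. The
rescaled inequality~\eqref{e:wH} for that function gives
\[
  O(\rho/40)\le(1-\mu)\,O(\rho)+\rho^2\sigma
\]
with a universal $\mu\in(0,\frac12]$. Define $\alpha$ by
$40^{-3\alpha}=1-\mu$. Since $40^{-2}<\frac12\le1-\mu$, iteration
yields $O(\rho)\lesssim\rho^{3\alpha}N$.

Let $z_1\ne z_2$ be Lebesgue points of $f$ in the interior of $Q_1$,
with $t_2\le t_1$, and put $\ell:=|z_1-z_2|$. Then
$|x_2-x_1-(t_2-t_1)v_1|\le2\ell$. If $\ell\le\frac1{64}$, both points
therefore lie in the interior of $Q_\rho(z_0)$, where
$\rho:=2\ell^{1/3}\le\frac12$ and $z_0:=z_1\circ(\eps,0,0)\in Q_1$
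with $\eps>0$ small. Hence $|f(z_1)-f(z_2)|\lesssim\ell^\alpha N$. If
$\ell>\frac1{64}$, the same estimate follows from $|f|\lesssim N$.
Extending $f$ by continuity from its Lebesgue points proves
Theorem~\ref{t:holder}. \qed

\end{document}
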